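\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Lv}{\mathcal L}
\newcommand{\bO}{b\Omega}
\newcommand{\nb}{\overline\nabla}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Hess}{Hess}

\title[Closed range by comparing two degrees]
{Closed range for $\dbar$ by comparing the\\
Morrey--Kohn--H\"ormander identity in two degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrington and Raich proved that a condition on third and fourth order boundary
invariants gives closed range for $\dbar$ on $(0,q)$-forms, on domains that need
not be pseudoconvex. We give a short proof of their theorem that does not use the
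theory of weak $Z(q)$ domains. The basic estimate is obtained by writing the
classical Morrey--Kohn--H\"ormander identity in degrees $q$ and $q-1$ and
subtracting. The auxiliary $(0,q-1)$-forms are given by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $\Omega=\{\rho<0\}\subset\C^n$ be a bounded domain with a $C^4$ defining
function $\rho$. Subscripts on $\rho$ denote complex derivatives, and inner
products are linear in the first variable. The complex tangent space at
$z\in\bO$ is $H_z=\{Z\in\C^n:\sum_j\rho_jZ_j=0\}$, and the Levi form is
\[
 \Lv(Z,\bar W)=|\nabla\rho|^{-1}\sum_{j,k}\rho_{j\bar k}Z_j\overline{W_k}
 =\langle AZ,W\rangle,\qquad Z,W\in H_z .
\]
This defines a Hermitian endomorphism $A$ of $H$, of class $C^2$, with
eigenvalues $\mu_1\le\dots\le\mu_{n-1}$. If a group of eigenvalues is separated
from the others at $p\in\bO$, then near $p$ their eigenvectors span an
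$A$-invariant \emph{spectral subbundle}. It is of class $C^2$, because the
projection onto it is $\frac1{2\pi i}\oint(\zeta-A)^{-1}d\zeta$ for a fixed
contour.

Given $p$, let $K$ be the spectral subbundle of the eigenvalues that vanish at
$p$, so that $K_p=\ker A(p)$. Let $L_1,\dots,L_r$ be a $C^2$ orthonormal frame of
$K$ near $p$. For a real tangent vector $X\in T_p(\bO)$ and $C^2$ sections $L,L'$
of $K$, put
\[
 \tau^3_p(X,L,\bar L')=X\Lv(L,\bar L')\big|_p,\qquad
 \tau^4_p(X,X,L,\bar L')=\Hess^b(X,X)\Lv(L,\bar L')\big|_p,
\]
where $\Hess^b$ is the Riemannian Hessian of $\bO$. Let $K_{p,X}\subset K_p$ be
the kernel of the Hermitian form $\tau^3_p(X,\cdot,\cdot)$. These are the
definitions of \cite{HR}; the invariant $\tau^3$ is due to Ebenfelt \cite{E} and
Zaitsev \cite{Za}. Independence of the choices made is checked in
\S\ref{s:choices}.

\begin{thm}[{Harrington--Raich \cite[Theorem 2.7]{HR}}]\label{main}
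Let $\Omega\subset\C^n$ be a bounded domain with $C^4$ boundary, and let
$1\le q\le n-1$. Suppose that the Levi form has everywhere at most $q-1$ negative
and at least $n-q-1$ positive eigenvalues. Suppose that at each $p\in\bO$ where
it has exactly $n-q-1$ positive eigenvalues there is a positive semidefinite
$r\times r$ matrix $N=(N^{\bar kj})$ such that
\begin{enumerate}
\item[(H1)] $\sum_{j,k}N^{\bar kj}\tau^3_p(X,L_j,\bar L_k)=0$ for every
$X\in T_p(\bO)$;
\item[(H2)] $\sum_{j,k}N^{\bar kj}\tau^4_p(X,X,L_j,\bar L_k)>0$ for every nonzero
$X\in T_p(\bO)$ such that $\sum_jN^{\bar kj}L_j(p)\in K_{p,X}$ for all $k$.
\end{enumerate}
Then:
\begin{enumerate}
\item The space $\mathcal H^q(\Omega)$ of harmonic $(0,q)$-forms is trivial.
\item The $\dbar$-Laplacian $\Box^q$ has closed range in $L^2_{(0,q)}(\Omega)$.
\item The $\dbar$-Neumann operator exists and is continuous on
$L^2_{(0,q)}(\Omega)$.
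\item $\dbar$ has closed range in $L^2_{(0,q)}(\Omega)$ and
$L^2_{(0,q+1)}(\Omega)$.
\item $\dbar^*$ has closed range in $L^2_{(0,q)}(\Omega)$ and
$L^2_{(0,q-1)}(\Omega)$.
\end{enumerate}
\end{thm}

The word ``nonzero'' in (H2) is implicit in \cite{HR}, since the sum vanishes for
$X=0$.

\subsection{Previous work}
H\"ormander \cite{H} proved these conclusions for pseudoconvex domains, and
proved closed range under condition $Z(q)$. Degenerate nonpseudoconvex cases were
treated by Shaw \cite{S}, Ho \cite{Ho} and Zampieri \cite{Z}, among others.
Harrington and Raich \cite{HR15} extended this work with their \emph{weak $Z(q)$}
condition. It asks for a tangential Hermitian matrix function $\Upsilon$ with
$0\le\Upsilon\le I$, $\tr\Upsilon\ne q$ and
$\tr(\Upsilon A)\le\mu_1+\dots+\mu_q$.

The only earlier proof of Theorem~\ref{main} that I know is the original one. It
has two parts.
\begin{itemize}
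\item The geometric part \cite[\S3]{HR} constructs $\Upsilon$. It diagonalizes
$N$, perturbs it block by block using $\tau^3_p$, and adds a quadratic correction
to restore semidefiniteness.
\item The analytic part is \cite[Theorem 1.1]{HR15}; the version of its estimate
for $\C^n$ is given in \cite[\S3]{HR19}. It derives a new basic identity by
integrating the gradient term by parts twice against $\Upsilon$. The error terms
are then split according to $I=\Upsilon+(I-\Upsilon)$, integrated by parts again,
and absorbed.
\end{itemize}
Under the strict condition $Z(q)$ one can instead change the metric \cite{CHR}.
That method does not give Theorem~\ref{main}: at a point where $\mu_1<0=\mu_q$,
the sum of the $q$ smallest Levi eigenvalues is negative in every metric.

\subsection{What is new}
We replace both parts.

The analytic part is replaced by Proposition~\ref{comp}. From a $(0,q)$-form $u$
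we build $(0,q-1)$-forms with the same total length as $u$ and, up to a bounded
multiple of $|u|^2$, the same gradient term. Their energy is nonnegative, and by
the classical identity this is already the basic estimate for $u$. There is no
further integration by parts, and there are no first order errors to absorb. The
proposition needs only a $C^2$ boundary and $C^1$ auxiliary forms, whereas
\cite{HR15} needs a $C^3$ boundary and $\Upsilon\in C^2$.

The construction of $\Upsilon$ is replaced by the substitution $W\mapsto W+tAW$
in a factorization of $N$. Since we perturb vectors, there is no matrix
inequality to preserve and the rank of $N$ plays no role.

Two ideas are kept from \cite{HR}: a large first order perturbation produces a
term $t|\tau^3_p|^2$, and $t$ can be chosen by compactness. The latter is
Finsler's lemma \cite{F}, familiar from augmented Lagrangian methods. The
cancellation in \eqref{ims} below is the one behind the IMS localization formula
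\cite[\S3.1]{CFKS}. No result of \cite{HR,HR15,HR19} is used.

\section{Notation and classical facts}

In this section and the next, $\rho$ need only be $C^2$. We identify $Z\in\C^n$
with the form $\sum_jZ_j\,d\bar z_j$. A $(0,m)$-form $v=\sum'_Jv_J\,d\bar z_J$ is
then a function with values in $\Lambda^m\C^n$. Primes denote sums over
increasing multi-indices, and $|v|^2=\sum'_J|v_J|^2$. We call $v$
\emph{tangential} at $z\in\bO$ if $v(z)\in\Lambda^mH_z$, that is, if
$\sum_j\rho_jv_{jI}=0$ at $z$ for all $I$. For such $v$ put
\[
 \Lv[v]=|\nabla\rho|^{-1}\sideset{}{'}\sum_{|I|=m-1}\ \sum_{j,k}
 \rho_{j\bar k}\,v_{jI}\overline{v_{kI}} .
\]
For $m=0$, every $v$ is tangential and $\Lv[v]=0$. Let $e_1,\dots,e_{n-1}$ be an
orthonormal basis of $H_z$ with $Ae_j=\mu_je_j$, and write
$e_J=e_{j_1}\wedge\dots\wedge e_{j_m}$. A unitary change of coordinates gives
\begin{equation}\label{diag}
 \Lv[v]=\sideset{}{'}\sum_J\Big(\sum_{j\in J}\mu_j\Big)|c_J|^2
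 \qquad\text{for } v=\sideset{}{'}\sum_Jc_Je_J .
\end{equation}
Put $\sigma=\mu_1+\dots+\mu_q$. By \eqref{diag}, $\Lv[u]\ge\sigma|u|^2$ for every
tangential $(0,q)$-form $u$.

For $s\ge0$ let $\|v\|_s^2=\int_\Omega|v|^2e^{-s|z|^2}dV$, let $\dbar^*_s$ be the
corresponding adjoint of the maximal operator $\dbar$, and let
\[
 Q_s(v)=\|\dbar v\|_s^2+\|\dbar_s^*v\|_s^2 .
\]
Let $\mathcal D_m$ be the space of $(0,m)$-forms of class $C^1(\overline\Omega)$
that are tangential on $\bO$; it is contained in $\Dom\dbar\cap\Dom\dbar^*_s$.
For a function, form or matrix $v$, write
$|\nb v|^2=\sum_j|\partial v/\partial\bar z_j|^2$, with the Hilbert--Schmidt norm
on matrices. We use three textbook facts, none of which involves an assumption on
the Levi form.

\smallskip
\noindent\textbf{(A) The Morrey--Kohn--H\"ormander identity}
\cite[Proposition 4.3.1]{CS}. For $v\in\mathcal D_m$,
\[
 Q_s(v)=\int_\Omega\big(|\nb v|^2+ms|v|^2\big)e^{-s|z|^2}dV
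        +\int_{\bO}\Lv[v]\,e^{-s|z|^2}dS .
\]
For $m=0$ this is trivial.

\smallskip
\noindent\textbf{(B) Density} \cite[Lemma 4.3.2]{CS}. The space $\mathcal D_q$ is
dense in the $(0,q)$-forms of $\Dom\dbar\cap\Dom\dbar_s^*$ for the norm
$(\|u\|_s^2+Q_s(u))^{1/2}$.

\smallskip
\noindent\textbf{(C) Hilbert space theory}
\cite[Theorems 1.1.1 and 1.1.2]{H}. Let $T,S$ be closed, densely defined
operators between Hilbert spaces, with $\Ran T\subset\ker S$. An estimate
\[
 c\|u\|^2\le\|T^*u\|^2+\|Su\|^2,\qquad u\in\Dom T^*\cap\Dom S,
\]
holds for some $c>0$ if and only if $\Ran T=\ker S$ and $\Ran S$ is closed. In
that case $T^*$ and $S^*$ also have closed range.

\section{Comparing two degrees}

\begin{prop}\label{comp}
Let $\Omega\subset\C^n$ be a bounded domain with $C^2$ boundary, and let
$1\le q\le n-1$. Suppose that each $p\in\bO$ has a neighborhood in $\bO$ on which
there are finitely many tangential $(0,q-1)$-forms $\omega_a$ of class $C^1$, not
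all zero at $p$, with
\begin{equation}\label{crit}
 \sum_a\Lv[\omega_a]\le\sigma\sum_a|\omega_a|^2 .
\end{equation}
Then conclusions \textup{(1)--(5)} of Theorem~\ref{main} hold.
\end{prop}

\begin{proof}
\emph{Step 1: a global family.}
Inequality \eqref{crit} is preserved when a family is multiplied by a function,
and when two families are joined. Extend the coefficients of each local family to
$C^1$ functions near $p$ in $\C^n$, and multiply by a smooth cutoff that has small
support and equals $1$ at $p$. By compactness, finitely many of these families
together have no common zero on $\bO$. Join them, and add the form
$\rho\,d\bar z_1\wedge\dots\wedge d\bar z_{q-1}$ (the function $\rho$ if $q=1$),
which vanishes on $\bO$ and nowhere in $\Omega$. After division by
$(\sum_a|\omega_a|^2)^{1/2}$ we have finitely many
$\omega_a\in\mathcal D_{q-1}$ that satisfy \eqref{crit} on $\bO$ and
$\sum_a|\omega_a|^2=1$ on $\overline\Omega$.

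\smallskip
\emph{Step 2: the estimate.}
List all coefficients of all the $\omega_a$ in one unit vector $g=(g_\alpha)$.
The matrix $P=(g_\alpha\bar g_\beta)$ is Hermitian, and $|P|^2=\tr P^2=1$. For
$D=\partial/\partial\bar z_j$ it follows that
\[
 \langle DP,P\rangle=\tr\big((DP)P\big)=\tfrac12D\tr P^2=0 .
\]
The two terms of $D(fP)=(Df)P+f\,DP$ are therefore orthogonal, for any $C^1$
function $f$. Hence
\begin{equation}\label{ims}
 |\nb(fP)|^2=|\nb f|^2+|f|^2|\nb P|^2\le|\nb f|^2+C|f|^2,
 \qquad C:=\max_{\overline\Omega}|\nb P|^2 .
\end{equation}

Given $u\in\mathcal D_q$, consider the forms
\[
 v=u_J\,\bar g_\beta\,\omega_a\in\mathcal D_{q-1},
\]
one for each triple $(J,\beta,a)$ with $J$ increasing. Taken together, their
coefficients are exactly the entries of the matrices $u_JP$. Summing over all
triples and using \eqref{ims} and \eqref{crit}, we get
\begin{align*}
 &\sum|v|^2=|u|^2,\qquad \sum|\nb v|^2\le|\nb u|^2+C|u|^2
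   &&\text{on }\Omega,\\
 &\sum\Lv[v]=|u|^2\sum_a\Lv[\omega_a]\le\sigma|u|^2\le\Lv[u]
   &&\text{on }\bO .
\end{align*}
Now apply (A) to each $v$ with $m=q-1$, and to $u$ with $m=q$:
\[
 0\le\sum Q_s(v)\le Q_s(u)+(C-s)\|u\|_s^2 .
\]
Take $s=C+1$. Then $\|u\|_s^2\le Q_s(u)$ on $\mathcal D_q$, and by (B) the same
holds for all $(0,q)$-forms in $\Dom\dbar\cap\Dom\dbar^*_s$.

\smallskip
\emph{Step 3: removing the weight.}
Let $T$ and $S$ be $\dbar$ on $L^2_{(0,q-1)}(\Omega)$ and on
$L^2_{(0,q)}(\Omega)$. By (C), $\Ran T=\ker S$ and $\Ran S$ is closed. These two
statements do not depend on $s$, because the norms $\|\cdot\|_s$ are equivalent
on the bounded domain $\Omega$. This proves (4). Applying (C) again with $s=0$
gives (5) and an estimate $c\|u\|_0^2\le Q_0(u)$ with $c>0$. The operator
$\Box^q=TT^*+S^*S$ is self-adjoint \cite[\S4.2]{CS}, and this estimate shows that
$\Box^q\ge c$. So $\Box^q$ has a bounded inverse on $L^2_{(0,q)}(\Omega)$, which
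proves (1)--(3).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We check the hypothesis of Proposition~\ref{comp} at a point $p\in\bO$. The
assumptions on the eigenvalues say that $\mu_q\ge0$ and that $\mu_j>0$ for $j>q$.

If $\mu_q(p)>0$, take one tangential $C^1$ form $\omega$ with
$\omega(p)=e_1\wedge\dots\wedge e_{q-1}$. By \eqref{diag}, the continuous
function $\sigma|\omega|^2-\Lv[\omega]$ equals $\mu_q(p)$ at $p$. So \eqref{crit}
holds near $p$.

Suppose now that $\mu_q(p)=0$. Then there are exactly $n-q-1$ positive
eigenvalues at $p$, so we have a matrix $N$ satisfying (H1) and (H2). By (H2),
$N\neq0$. Factor $N^{\bar kj}=\sum_aw_a^j\,\overline{w_a^k}$ and put
$W_a=\sum_jw_a^jL_j$. These are sections of $K$, not all zero at $p$.

\smallskip
\emph{Step 1: choice of a constant.}
Consider the real $C^2$ functions
\[
 F=\sum_a\langle AW_a,W_a\rangle=\sum_{j,k}N^{\bar kj}\Lv(L_j,\bar L_k),
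 \qquad
 G=\sum_a|AW_a|^2=\sum_{a,k}|\Lv(W_a,\bar L_k)|^2 .
\]
The last equality holds because $AW_a$ is a section of $K$. We claim that
\begin{equation}\label{pen}
 F+tG\ge0\quad\text{near $p$, for some constant }t>0 .
\end{equation}
Since $A(p)=0$ on $K_p$, we have $F(p)=G(p)=0$ and $dG(p)=0$. By (H1), $dF(p)=0$.
The Hessians at $p$ are the quadratic forms
\[
 F''(X)=\sum_{j,k}N^{\bar kj}\tau^4_p(X,X,L_j,\bar L_k),\qquad
 G''(X)=2\sum_{a,k}|\tau^3_p(X,W_a,\bar L_k)|^2 .
\]
If $X\ne0$ and $G''(X)=0$, then every $W_a(p)$ lies in $K_{p,X}$. Hence so does
$\sum_jN^{\bar kj}L_j(p)=\sum_a\overline{w_a^k}\,W_a(p)$, and (H2) gives
$F''(X)>0$.

It follows that $F''+tG''$ is positive definite for some $t>0$. Otherwise there
would be unit vectors $X_t$, $t=1,2,\dots$, with $0\le tG''(X_t)\le-F''(X_t)$. A
limit point $X$ would satisfy $G''(X)=0$ and $F''(X)\le0$, which we have just
excluded. Taylor's formula now gives \eqref{pen}.

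\smallskip
\emph{Step 2: the vector fields.}
Define sections of $K$ by
\[
 Z_a=W_a+tAW_a .
\]
They are not all zero at $p$, since $Z_a(p)=W_a(p)$. Near $p$ the operator norm
of $A|_K$ is at most $1/t$, so
\begin{equation}\label{pos}
 \sum_a\langle AZ_a,Z_a\rangle
 =F+2tG+t^2\sum_a\langle A(AW_a),AW_a\rangle\ \ge\ F+tG\ \ge\ 0 .
\end{equation}

\smallskip
\emph{Step 3: the forms.}
Let $E\supset K$ be the spectral subbundle of $\mu_1,\dots,\mu_q$, which are the
eigenvalues that are nonpositive at $p$. Let $\theta$ be a $C^2$ unit section of
the line bundle $\Lambda^qE$ near $p$, and put
\[
 \omega_a=\iota(Z_a)\theta,
\]
where the contraction $\iota(Z)$ is the adjoint of $Z\wedge\cdot\,$. These are
tangential $(0,q-1)$-forms of class $C^2$. At any point near $p$, choose the
eigenbasis so that $\theta=e_1\wedge\dots\wedge e_q$, and write
$Z_a=\sum_{j\le q}c_je_j$. Then
\[
 \omega_a=\sum_{j\le q}(-1)^{j-1}\,\bar c_j\;
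 e_1\wedge\dots\wedge\widehat{e_j}\wedge\dots\wedge e_q .
\]
Thus $|\omega_a|=|Z_a|$, so the $\omega_a$ are not all zero at $p$. By
\eqref{diag},
\[
 \Lv[\omega_a]=\sum_{j\le q}(\sigma-\mu_j)|c_j|^2
 =\sigma|\omega_a|^2-\langle AZ_a,Z_a\rangle .
\]
Summing over $a$ and using \eqref{pos} gives \eqref{crit}.
Proposition~\ref{comp} completes the proof. \qed

\section{Complements}

The proof of Theorem~\ref{main} is complete. We add short proofs that its
hypotheses do not depend on choices, and of the two variants stated in \cite{HR}.

\subsection{Independence of choices}\label{s:choices}
Let $L,U$ be $C^2$ sections of $K$ with $U(p)=0$. Let $\gamma(h)$ be the geodesic
of $\bO$ with $\gamma(0)=p$ and $\gamma'(0)=X$. Along $\gamma$ we have $U=O(h)$
and $AL=O(h)$, so $\Lv(L,\bar U)=O(h^2)$. By sesquilinearity and Hermitian
symmetry, $\tau^3_p(X,L,\bar L')$ depends only on $L(p)$ and $L'(p)$.

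If moreover $L(p)\in K_{p,X}$, then $AL=\sum_k\Lv(L,\bar L_k)L_k=O(h^2)$, and so
$\Lv(L,\bar U)=O(h^3)$. Since $\Hess^b(X,X)f=(f\circ\gamma)''(0)$, it follows in
the same way that $\tau^4_p(X,X,\cdot,\cdot)$ is a well defined Hermitian form on
$K_{p,X}$.

A matrix $w$ has the same range as $ww^*$. So, in the notation of
\S\ref{s:proof}, the vectors $W_a(p)$ span the same space as the vectors
$\sum_jN^{\bar kj}L_j(p)$. Thus (H1) says that
$\sum_a\tau^3_p(X,W_a,\bar W_a)=0$ for all $X$, and (H2) says that
$\sum_a\tau^4_p(X,X,W_a,\bar W_a)>0$ whenever $X\neq0$ and all $W_a(p)$ lie in
$K_{p,X}$. Both conditions depend only on the vectors $W_a(p)$.

\subsection{The two variants}
Keep the assumptions on the eigenvalues, and let $\mu_q(p)=0$. Let $\mathcal T$
be the real vector space of the forms $\tau^3_p(Y,\cdot,\cdot)$, $Y\in T_p(\bO)$.
Say that $\mathcal T$ is \emph{indefinite} on a subspace $V\subset K_p$ if
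$V\ne0$ and no member of $\mathcal T$ is positive definite on $V$. Call $V$
\emph{minimal} if it is minimal with this property. Theorems 2.14 and 2.15 of
\cite{HR} replace (H1) and (H2) by the following conditions, respectively.
\begin{enumerate}
\item[(a)] For every $X\neq0$ such that $\mathcal T$ is indefinite on $K_{p,X}$,
some member of $\mathcal T+\tau^4_p(X,X,\cdot,\cdot)$ is positive definite on
$K_{p,X}$.
\item[(b)] There is a minimal $V$ such that, for every $X\neq0$ with
$V\subset K_{p,X}$, some member of $\mathcal T+\tau^4_p(X,X,\cdot,\cdot)$ is
positive definite on $V$.
\end{enumerate}
Both reduce to Theorem~\ref{main}.

\emph{Condition \textup{(a)} implies \textup{(b)}.} If $\tau^3_p(Y,\cdot,\cdot)$
were positive definite on $K_p$, then $A|_K$ would become negative definite along
a curve leaving $p$ with velocity $-Y$. This contradicts $\mu_q\ge0$. So
$\mathcal T$ is indefinite on $K_p$, and a minimal $V$ exists. If
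$V\subset K_{p,X}$, then $\mathcal T$ is indefinite on $K_{p,X}$ and (a) applies.

\emph{Condition \textup{(b)} implies \textup{(H1)} and \textup{(H2)}.} Separate
the subspace $\mathcal T|_V$ from the open convex cone of positive definite forms
on $V$. This gives a nonzero linear functional that vanishes on $\mathcal T|_V$
and is nonnegative on the cone. By the spectral theorem it has the form
$B\mapsto\sum_aB(W_a,\bar W_a)$, with vectors $W_a\in V$ not all zero. These
vectors satisfy (H1). In particular $\mathcal T$ is indefinite on their span,
which therefore equals $V$. Applying the functional to the positive definite form
in (b) gives (H2).

\end{document}
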